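# Global uniqueness and Lipschitz stability in Compton scattering tomography with a single source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Compton scattering tomography in the full transport model: the attenuation depends on the unknown, and photons scatter any number of times. There is one fixed monochromatic point source, and the detectors resolve energy but not direction. We prove that these data determine every bounded measurable electron density, both in a transmission geometry and in a one-sided backscatter geometry. The two geometries together also determine the photoelectric absorption. We then treat the formally determined problem with detectors on one sphere around the source. For densities in an arbitrarily large ball of $W^{4,\infty}$ and every sufficiently small sphere, we prove a two-sided Lipschitz estimate and give a globally convergent reconstruction. No result assumes that the density is small.

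## 1. Introduction

In Compton scattering tomography (CST), a source illuminates a body and detectors record the spectrum of the scattered photons. If one ignores attenuation and keeps only photons that scattered once, the data are weighted integrals of the electron density over "lemon" and "apple" surfaces. Webber and Quinto [17] analysed the seven-dimensional family of these surfaces, indexed by source, detector and energy, as the best case for CST.

The actual spectrum is a nonlinear function of the density, and a detector cannot tell how often a photon has scattered. The basic question is whether this spectrum determines the density. We show that it does, even when the source never moves.

### 1.1 The model

The source is at $0\in\mathbb R^3$. The body lies in an open ball $B$ with $0\notin\overline B$. This covers every compact body whose convex hull misses the source. Let $R_-$ and $R_+$ be the minimum and maximum of $|x|$ on $\overline B$. Write $\hat x=x/|x|$, and let $N_f(x,x')$ be the integral of $f$ over the segment $[x,x']$.

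Let $t\ge0$ be the increase in a photon's wavelength since emission, in Compton units. Scattering from direction $\omega'$ into direction $\omega$ increases $t$ by $1-\omega'\cdot\omega$. The attenuation coefficient is
$$\mu_t(x)=\sigma(t)n(x)+\gamma(t)a(x).$$
The unknowns are the electron density $n$ and the photoelectric coefficient $a$. Both are nonnegative, bounded, measurable, and zero outside $B$. The total cross section $\sigma(t)$, the factor $\gamma(t)$ and the differential cross section $k(t,\omega'\cdot\omega)$ are known smooth positive functions. The Klein–Nishina cross sections are the physical example.

The photon flux vanishes for $t<0$, has no incoming part, and solves
$$\omega\cdot\nabla_xu+\mu_tu=n(x)\int_{S^2}k(t',\omega'\cdot\omega)\,u(x,\omega',t')\,d\omega'+\delta(x)\delta(t),\qquad t'=t-1+\omega'\cdot\omega .$$
A detector at $d\notin\overline B\cup\{0\}$ records $S_d=\int u(d,\omega,\cdot)\,d\omega$, a measure in $t$. We define it by the collision expansion $S_d=\sum_{j\ge0}S_d^j$. For a path $x_0=0,x_1,\dots,x_j,x_{j+1}=d$, put
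$$\omega_i=\widehat{x_{i+1}-x_i},\qquad t_0=0,\qquad t_i=t_{i-1}+1-\omega_{i-1}\cdot\omega_i .$$
Then
$$\int\psi\,dS_d^j=\int_{B^j}\psi(t_j)\prod_{i=1}^jn(x_i)\,k(t_{i-1},\omega_{i-1}\cdot\omega_i)\prod_{i=0}^j\frac{e^{-N_{\mu_{t_i}}(x_i,x_{i+1})}}{|x_{i+1}-x_i|^2}\,dx_1\cdots dx_j.\tag{1.1}$$
The series converges on bounded intervals of $t$ by Lemma 2.1. The term $S_d^1$ is the attenuated lemon transform for $t<1$ and the attenuated apple transform for $t>1$. Only the sum $S_d$ is measured.

### 1.2 Results

**Theorem 1 (global uniqueness).** *Fix any $\varepsilon_0\in(0,1)$.*

**(a) Transmission.** *Let $U\subset\{|d|>R_+\}$ be open and connected, and let $\Gamma$ be the union of the rays from $0$ through $U$. Suppose that at least one of these rays misses $\overline B$. Then the measures $S_d|_{[0,\varepsilon_0]}$, for almost every $d\in U$, determine $n$ almost everywhere in $\Gamma$. The coefficient $a$ need not be known.*

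**(b) Backscatter.** *Let $d_i\to0$ be a sequence of nonzero points whose directions $\hat d_i$ accumulate at every point of a nonempty open subset of $S^2$. Then the measures $S_{d_i}|_{[2-\varepsilon_0,2]}$ determine*
$$F(x)=n(x)\exp\big(-N_{\mu_0+\mu_2}(0,x)\big).$$
*If $a=0$, they determine $n$, since with $\sigma_*=\sigma(0)+\sigma(2)$,*
$$n(x)=\frac{F(x)}{1-\sigma_*N_F(0,x)}.\tag{1.2}$$

**(c) Both coefficients.** *If $B\subset\Gamma$, the data of (a) and (b) together determine $n$, and determine $a$ almost everywhere on $\{n>0\}$.*

In (a), $U$ may be an arbitrarily thin slab behind the body, so a single view determines a three-dimensional object. In (b), the whole apparatus fits in an arbitrarily small ball on one side of the body.

The second theorem uses one detector sphere $\{he:e\in S^2\}$. This is the scanner of Cebeiro, Tarpau, Morvidone, Rubio and Nguyen [4]. The data and the unknown both depend on three variables.

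Put $R=1/R_-$, and fix $\chi\in C_c^\infty([0,2R))$ with $\chi=1$ on $[0,R]$. For $0<h\le R_-/8$ define
$$D_h(e,\rho)=\int_{(1,2]}\chi(p)J_0(\rho p)\,dS_{he}(t),\qquad p=\frac{\sqrt{t(2-t)}}{h},\tag{1.3}$$
where $J_0$ is the Bessel function. This is a known linear transform of the spectrum in the window $2-4R^2h^2\le t\le2$. When $a=0$ we write it as $D_hn$.

Let $\Lambda=(\frac14-\Delta_{S^2})^{1/2}$, and let $\mathcal Y$ be the Hilbert space with norm
$$\|G\|_{\mathcal Y}^2=\int_0^\infty\|\Lambda^{1/2}G(\cdot,\rho)\|_{L^2(S^2)}^2\,\rho^2\,d\rho .$$
This norm measures half a derivative in the detector position and half a derivative in the rescaled energy $p$. Finally, let
$$\mathcal N_M=\{n\ge0:\ \operatorname{supp}n\subset\overline B,\ \|n\|_{W^{4,\infty}(\mathbb R^3)}\le M\}.$$

**Theorem 2 (the formally determined problem).** *Let $a=0$ and let $M$ be arbitrary. There are $h_0,C>0$, depending only on $B,M,k,\sigma$, such that for each $0<h\le h_0$ and all $n_1,n_2\in\mathcal N_M$,*
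$$C^{-1}\|n_1-n_2\|_{L^2}\le\|D_hn_1-D_hn_2\|_{\mathcal Y}\le C\|n_1-n_2\|_{L^2}.$$
*Moreover, let $n\in\mathcal N_M$ and let $G\in\mathcal Y$ be noisy data. From any starting point $n^{(0)}\in\mathcal N_M$, the iteration (8.2) satisfies*
$$\|n^{(i)}-n\|_{L^2}\le2^{-i}\|n^{(0)}-n\|_{L^2}+C\|G-D_hn\|_{\mathcal Y}.$$

Theorem 1 makes no stability claim. Theorem 2 does not cover detector spheres of arbitrary radius. Both concern the standard idealized model, with exact energy resolution and without Doppler broadening or coherent scattering.

### 1.3 Previous results

*Linear models.* For single scattering without attenuation, injectivity is known in several symmetric geometries: see Webber–Lionheart [15], Webber–Miller [16], and [4] for the scanner of Theorem 2. Microlocal properties are studied in [12, 17].

*Attenuation.* Webber and Holman [13] treat a nonlinear single-scattering model in the plane with collimated detectors. They recover singularities and prove uniqueness for certain multiples of characteristic functions. Their paper [14] treats an emission problem under structural assumptions on the coefficients.

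*Multiple scattering.* Rigaud [10] showed, for linear approximations of the model, that double scattering is smoother than single scattering. The extension to higher orders is conjectured in [8, 10]. Gödeke and Rigaud [7] handle attenuation and multiple scattering as model errors.

*Inverse transport.* Choulli and Stefanov [5] use the full angularly resolved albedo operator. Bal–Jollivet [2] and Bal–Monard [3] use angularly averaged data, with time-dependent sources ranging over the boundary. The single-measurement theorem of Machida and Yamamoto [9] needs time- and angle-resolved data and positive initial data inside the body.

To my knowledge, no uniqueness theorem for general densities was known for nonlinear CST with uncollimated sources and detectors, except when the unscattered photons already supply X-ray tomography data. With one source they supply only one projection. Theorems 1 and 2 appear to be new even if multiple scattering is discarded.

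Several ideas come from earlier work. Separating orders of scattering is the method of [5], and oscillatory integral bounds for multiple scattering appear in [3]. Solvability of Compton transport without a subcriticality condition is due to Anikonov and Konovalova [1]. The passage from circles through a point to lines goes back to Cormack [6]. Spindle tori were related to cylinders in [12], and cone integrals to plane integrals in [11].

## 2. Elementary bounds

Constants may depend on $B$, the cross sections and the bounds on the coefficients. They never depend on $h$. An unmarked norm is an $L^2$ norm.

For fixed $\omega'$, the variable $1-\omega'\cdot\omega$ has constant density $2\pi$ on $[0,2]$. Hence, for fixed $\omega_0$,
$$\Big|\Big\{(\omega_1,\dots,\omega_j):\sum_{i=1}^j(1-\omega_{i-1}\cdot\omega_i)\le T\Big\}\Big|\le\frac{(2\pi T)^j}{j!}.\tag{2.1}$$
For unit vectors $u,v,w$ we have
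$$\partial_r\big(u\cdot\widehat{x-ru}\big)=-\frac{|x\times u|^2}{|x-ru|^3},\tag{2.2}$$
$$|u\times w|\le|u\times v|+|v\times w|.\tag{2.3}$$
Also, $|u\times v|^{-s}$ is integrable over $u\in S^2$ when $s<2$.

**Lemma 2.1.** *Let $d$ range over a compact set disjoint from $\overline B$. For $j\ge1$ we have $S_d^j([0,T])\le C^jT^{j-1}/(j-1)!$. For every interval $I\subset[0,3]$,*
$$\sum_{j\ge2}S_d^j(I)\le C|I|^{1/2}.$$

*Proof.* Substitute $x_{i+1}=x_i+r_i\omega_i$ for $1\le i<j$. The Jacobians cancel the singular factors in (1.1). The remaining density is at most $C^j$, and $r_i\le\operatorname{diam}B$. The first bound follows from (2.1), since $t_{j-1}\le t_j$.

For the second, fix all variables except $r_{j-1}$. This fixes $t_{j-1}$. By (2.2), $\partial t_j/\partial r_{j-1}\ge cb^2$, where $b=|(d-x_{j-1})\times\omega_{j-1}|$. So the set of $r_{j-1}$ with $t_j\in I$ has length at most
$$C\min(1,|I|/b^2)\le C|I|^{1/2}/b.$$
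Integrate in $\omega_{j-1}$ and apply (2.1) to $\omega_1,\dots,\omega_{j-2}$. This gives $S_d^j(I)\le C^j|I|^{1/2}/(j-2)!$, which is summable. ∎

## 3. Proof of Theorem 1(a)

The idea is to test the data against a function of $d$ whose integrals along rays vanish to high order on rays issuing from the source. Multiple scattering is then of lower order near $t=0$, and single scattering yields a moment of $n$ in depth.

Let $\Omega=\{\hat d:d\in U\}$, a connected open subset of $S^2$. Put
$$E(\theta)=\exp\Big(-\int_0^\infty\mu_0(r\theta)\,dr\Big),\qquad M_m(\theta)=E(\theta)\int_0^\infty r^{2m}n(r\theta)\,dr .$$
Scattered photons give no atom at $t=0$, so $S_d(\{0\})=|d|^{-2}E(\hat d)$. Thus $E>0$ is known almost everywhere on $\Omega$. We now recover $M_m$ on $\Omega$ for each $m\ge0$.

**Step 1: test functions.** Take an open interval $J$ and an open set $\Omega'\subset S^2$ with $\{s\theta:s\in J,\ \theta\in\Omega'\}\subset U$. The functions $s^{-l}$ are linearly independent on $J$, so there is $w\in C_c^\infty(J)$ with
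$$\int w(s)s^{-l}\,ds=\delta_{l,2m}\qquad(0\le l\le2m).$$
For $\varphi\in C_c^\infty(\Omega')$ set $\Psi(s\theta)=w(s)\varphi(\theta)$. For $v\perp\omega$ with $|v|<1$, define
$$H(\omega,v)=\frac{\varphi\big(\sqrt{1-|v|^2}\,\omega+v\big)}{\sqrt{1-|v|^2}},$$
and let $H_{2m}(\omega,v)$ be its homogeneous Taylor term of degree $2m$ in $v$.

Let $x\in B$ and $b=x-(x\cdot\omega)\omega$. The ray $x+r\omega$, $r>0$, meets the sphere of radius $s>R_+$ only at $b+\sqrt{s^2-|b|^2}\,\omega$. Therefore
$$\int_0^\infty\Psi(x+r\omega)\,dr=\int w(s)H(\omega,b/s)\,ds=H_{2m}(\omega,b)+O(|b|^{2m+1}),\tag{3.1}$$
uniformly in $x$ and $\omega$.

Polar coordinates for $d$ about $x_j$ give, for $j\ge1$,
$$\int\Psi(d)\,S_d^j([0,\varepsilon])\,dd=\int_{t_j\le\varepsilon}\Big(\int_0^\infty\Psi(x_j+r\omega_j)\,dr\Big)\,d\Pi_j.\tag{3.2}$$
Here $\Pi_j$ is a measure in $(x_1,\dots,x_j,\omega_j)\in B^j\times S^2$. Its density is the product in (1.1), with the factor for the last leg replaced by $\exp(-\int_0^\infty\mu_{t_j}(x_j+r\omega_j)\,dr)$.

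**Step 2: multiple scattering is negligible.** By (2.1), $\Pi_j(t_j\le\varepsilon)\le(C\varepsilon)^j/j!$. Since $x_1\times\omega_0=0$ and $x_{i+1}\times\omega_i=x_i\times\omega_i$, we have
$$x_j\times\omega_j=\sum_{i=1}^jx_i\times(\omega_i-\omega_{i-1}).$$
Also $\sum_i|\omega_i-\omega_{i-1}|^2=2t_j$. So the outgoing ray has $|b|=|x_j\times\omega_j|\le R_+\sqrt{2jt_j}$. By (3.1), the terms (3.2) with $j\ge2$ have total size at most
$$C_\Psi\sum_{j\ge2}(j\varepsilon)^m\frac{(C\varepsilon)^j}{j!}=O(\varepsilon^{m+2}).$$

**Step 3: single scattering.** Write $x_1=r\theta$ and $\omega_1=(1-t)\theta+\sqrt{2t-t^2}\,v$, where $v$ is a unit vector orthogonal to $\theta$. Then $|x_1|^{-2}dx_1\,d\omega_1=dr\,d\theta\,dt\,dv$ and $b=-r\sqrt{2t}\,(v+O(\sqrt t))$. So (3.1) equals
$$(2t)^mr^{2m}H_{2m}(\theta,v)+O(t^{m+1/2}).$$

As $t\to0$, the total attenuation factor tends to $E(\theta)$ in $L^1(dr\,d\theta\,dv)$, where $R_-\le r\le R_+$. This is clear for continuous coefficients. In general, fix $s\ge0$ and $t\le\frac12$, and push $dr\,d\theta\,dv$ forward by $(r,\theta,v)\mapsto r\theta+s\omega_1$. The image measure is rotation invariant. It has uniformly bounded density, because $|r\theta+s\omega_1|\ge R_-$ and $\partial_r|r\theta+s\omega_1|\ge\frac12$. We may therefore approximate $n$ and $a$ in $L^1$ by continuous functions, uniformly in $t$.

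Combining Steps 2 and 3,
$$\lim_{\varepsilon\to0}\varepsilon^{-m-1}\int\Psi(d)\,S_d((0,\varepsilon])\,dd=\frac{2^{m+1}\pi k(0,1)}{m+1}\int_{S^2}M_m\,Q_m\varphi\,d\theta,\tag{3.3}$$
where $Q_m\varphi(\theta)$ is the mean of $H_{2m}(\theta,v)$ over unit vectors $v\perp\theta$.

**Step 4: unique continuation.** $Q_m$ is a differential operator. By the Funk–Hecke formula, it multiplies spherical harmonics of degree $l$ by the coefficient of $s^{2m}$ in
$$\frac{P_l(\sqrt{1-s^2})}{\sqrt{1-s^2}}={}_2F_1\Big(1+\frac l2,\frac{1-l}2;1;s^2\Big),$$
where $P_l$ is the Legendre polynomial. Since $(2i+l)(2i-1-l)=2i(2i-1)-l(l+1)$, we obtain
$$Q_m=\frac1{4^m(m!)^2}\prod_{i=1}^m\big(\Delta_{S^2}+2i(2i-1)\big).$$
This operator is self-adjoint and elliptic, with analytic coefficients.

Suppose that two pairs $(n,a)$ and $(\tilde n,\tilde a)$ give the same data. By (3.3), $Q_m(M_m-\tilde M_m)=0$ in $\Omega$ in the sense of distributions. So $M_m-\tilde M_m$ is real analytic in $\Omega$. It vanishes on the nonempty open set of directions in $\Omega$ whose rays miss $\overline B$, and hence on all of $\Omega$.

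Dividing by $E=\tilde E$, we find that for almost every $\theta\in\Omega$,
$$\int_{R_-}^{R_+}r^{2m}(n-\tilde n)(r\theta)\,dr=0\qquad\text{for all }m\ge0 .$$
Polynomials in $r^2$ are dense in $C[R_-,R_+]$, so $n=\tilde n$ almost everywhere in $\Gamma$. ∎

## 4. Proof of Theorem 1(b) and (c)

Let $d=he$ with $0<h\le R_-/8$. For $x\in B$ put $y=x/|x|^2$, and let $B^*$ be the image of $B$. Choose axes so that
$$B^*\subset\{|y|\le R,\ y_3\ge c_0\},\qquad c_0>0.$$
A photon scattered once, at $x$, has $t=t(x,d)=1+\hat x\cdot\widehat{x-d}\in(1,2]$. The corresponding value of $p$ in (1.3) is
$$p(x,d)=\frac{|x\times e|}{|x|\,|x-d|}=\frac{|y\times e|}{|e-hy|}.\tag{4.1}$$
This is the distance from $0$ to the line through $y$ and $e/h$. Hence $p\le|y|\le R$ and $\chi(p)=1$. In the variable $y$, the apples are cones with vertex $e/h$, and they tend to cylinders as $h\to0$.

Put $f^\sharp(y)=|y|^{-2}f(y/|y|^2)$ and define the linear operator
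$$T_hf(e,\rho)=\int_B\frac{f(x)J_0(\rho p)}{|x|^3|x-he|}\,dx=\int_{B^*}\frac{f^\sharp(y)J_0(\rho p)}{|e-hy|}\,dy .\tag{4.2}$$
This also makes sense for $h=0$. We allow $f$ to depend on $d$, in which case it is evaluated at $d=he$.

Split $D_h=D_h^1+D_h^{\ge2}$ by order of scattering. Unscattered photons do not contribute. By (1.1),
$$D_h^1=T_h(A_nn),\qquad A_n(x,d)=k(0,1-t)\frac{|x|}{|x-d|}\,e^{-N_{\mu_0}(0,x)-N_{\mu_t}(d,x)},\quad t=t(x,d).\tag{4.3}$$
Note that $A_n(x,0)n(x)=\kappa F(x)$, where $\kappa=k(0,-1)>0$.

*Proof of (b).* The window in (1.3) has length $O(h^2)$, so Lemma 2.1 gives $|D_h^{\ge2}|\le Ch$. For $g=n$ or $g=a$ we have
$$N_g(d,x)=|x-d|\int_{s_0}^1g(sx+(1-s)d)\,ds$$
with a fixed $s_0>0$. Continuity of translations in $L^1$ shows that $A_n(\cdot,d)n\to\kappa F$ in $L^1(B)$ as $d\to0$.

Passing to subsequences with $\hat d_i\to e$, we see that the data determine
$$T_0F(e,\rho)=\int F^\sharp(y)J_0(\rho|y\times e|)\,dy$$
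for all $\rho$ and all $e$ in a nonempty open set. This function is real analytic in $e$, so it is known on all of $S^2$.

Now $T_0F(e,\rho)$ is the mean of the Fourier transform of $F^\sharp$ over the circle $\{\rho\nu:|\nu|=1,\ \nu\perp e\}$. The Funk transform is injective on even functions, so $F^\sharp(y)+F^\sharp(-y)$ is determined. Since $F^\sharp$ is supported in $\{y_3>0\}$, $F$ is determined.

If $a=0$, then $\partial_re^{-\sigma_*N_n(0,r\theta)}=-\sigma_*F(r\theta)$. Thus $e^{-\sigma_*N_n}=1-\sigma_*N_F$, which gives (1.2). ∎

*Proof of (c).* By (a) and (b), $N_{\mu_0+\mu_2}(0,x)=\log(n/F)$ is known almost everywhere on $\{n>0\}$. Along each ray this is a Lipschitz function of $|x|$. Two Lipschitz functions that agree on a measurable subset of $\mathbb R$ have the same derivative almost everywhere on that subset. So $\mu_0+\mu_2=\sigma_*n+(\gamma(0)+\gamma(2))a$ is known almost everywhere on $\{n>0\}$, and so is $a$. ∎

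## 5. A uniform estimate for the apple transform

For Theorem 2 we cannot let $h\to0$. We must invert $T_h$ at fixed $h$, and control all other terms in the same norm without losing derivatives.

**Proposition 5.1.** *For all sufficiently small $h$ and all $f\in L^2(B)$,*
$$C^{-1}\|f\|\le\|T_hf\|_{\mathcal Y}\le C\|f\|.$$

*Proof.* The norms of $f$ and $f^\sharp$ are equivalent, so in this proof we write $f$ for $f^\sharp$. By density we may assume that $f\in C_c^\infty(B^*)$ is real.

Let $\mathcal Rf(\nu,q)$ be the integral of $f$ over the plane $\nu\cdot y=q$. Plancherel's theorem gives $\|\partial_q\mathcal Rf\|^2=8\pi^2\|f\|^2$. The gradient $\nabla_\nu\mathcal Rf$ is the tangential part of $-\partial_q\mathcal R(yf)$. So for any $f$ supported in $|y|\le R$, the function $\mathcal Rf$ is supported in $|q|\le R$ and
$$\|\mathcal Rf\|_{H^1(S^2\times\mathbb R)}\le C\|f\|.\tag{5.1}$$

**Step 1: reduction to $\mathcal R$.** On the circle $\{\nu:\nu\cdot e=hq\}$, with a suitable angular parameter $\phi$,
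$$q-\nu\cdot y=q(1-hy\cdot e)-\sqrt{1-h^2q^2}\,|y\times e|\cos\phi .$$
The $q$-derivative of this expression is positive for $|q|\le 2R$ and small $h$, so $\delta(q-\nu\cdot y)$ is a well-defined measure in $(q,\phi)$. The mean of $\delta(b_0-b_1\cos\phi)$ over $\phi$ is $\pi^{-1}(b_1^2-b_0^2)_+^{-1/2}$. By (4.1), here $b_1^2-b_0^2=|e-hy|^2(p^2-q^2)$. So for $y\times e\neq0$, the mean of $\delta(q-\nu\cdot y)$ over the circle is
$$\frac{(p^2-q^2)_+^{-1/2}}{\pi|e-hy|}.$$
Its Fourier transform in $q$ is $J_0(\rho p)/|e-hy|$. Therefore
$$T_hf(e,\rho)=\int e^{-i\rho q}(\mathcal P\mathcal Rf)(e,q)\,dq,$$
where $\mathcal P$ takes the mean over the circle $\nu\cdot e=hq$. On harmonics of degree $l$, $\mathcal P$ is multiplication by $P_l(hq)$. By Plancherel's theorem,
$$\|T_hf\|_{\mathcal Y}^2=\pi\|\Lambda^{1/2}\partial_q\mathcal P\mathcal Rf\|^2.\tag{5.2}$$

**Step 2: the multiplier.** Put $\lambda=l+\frac12$. The function $v(\alpha)=(\cos\alpha)^{1/2}P_l(\sin\alpha)$ solves
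$$v''+\Big(\lambda^2+\frac1{4\cos^2\alpha}\Big)v=0.$$
For even $l$, $|v(0)|\asymp\lambda^{-1/2}$ and $v'(0)=0$. For odd $l$, $v(0)=0$ and $|v'(0)|\asymp\lambda^{1/2}$. For $|\alpha|\le1$, Duhamel's formula and Gronwall's inequality give $|v|+\lambda^{-1}|v'|\le C\lambda^{-1/2}$ and
$$v(\alpha)=v(0)\cos\lambda\alpha+\lambda^{-1}v'(0)\sin\lambda\alpha+O(|\alpha|\lambda^{-3/2}).$$
Take $\alpha=\alpha(q)=\arcsin(hq)$ with $|q|\le R$. Then, uniformly in $l$,
$$|P_l(hq)|\le C\lambda^{-1/2},\qquad|\partial_q[P_l(hq)]|\le Ch\lambda^{1/2},$$
$$\lambda P_l(hq)^2\ge c\big(1+(-1)^l\cos2\lambda\alpha\big)-Ch .$$

The first two bounds, with (5.1) and (5.2), prove the upper estimate. They also allow us to replace $\partial_q\mathcal P$ by $\mathcal P\partial_q$ in (5.2), with error $O(h)\|f\|^2$. Define
$$W=\cos(2\alpha(q)\Lambda),\qquad\mathcal B(f,g)=\langle W\partial_q\mathcal Rf,\partial_q\mathcal Rg\rangle .$$
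The multiplier $(-1)^l$ sends $\mathcal Rf$ to $\mathcal R\check f$, where $\check f(y)=f(-y)$. So the third bound gives
$$\|T_hf\|_{\mathcal Y}^2\ge c\big(8\pi^2\|f\|^2+\mathcal B(f,\check f)\big)-Ch\|f\|^2.\tag{5.3}$$
It remains to prove that $\mathcal B(f,\check f)=O(h)\|f\|^2$. Although $W$ is not close to the identity in norm, the supports of $f$ and $\check f$ are separated. We exploit this through a commutator.

**Step 3: a commutator.** Let $Z$ be the gradient vector field of the function $\nu_3$ on $S^2$, and put $L=q\nu_3\partial_q+\nu_3-Z$. The formula for $\nabla_\nu\mathcal Rf$ gives
$$\partial_q\mathcal R(y_3f)=L\mathcal Rf .$$
Since $Z+Z^*=-\Delta\nu_3=2\nu_3$, integration by parts shows that
$$\langle Lu,\partial_qw\rangle=\langle\partial_qu,Lw\rangle\tag{5.4}$$
for all compactly supported $u,w\in H^1(S^2\times\mathbb R)$.

Both $\nu_3$ and $Z=\frac12[\Delta,\nu_3]+\nu_3$ map harmonics of degree $l$ to sums of harmonics of degrees $l\pm1$. Their norms on degree $l$ are at most $1$ and $\lambda$ respectively. For $|q|\le R$, the eigenvalues of $W$ on adjacent degrees differ by $O(h)$, and their $q$-derivatives are $O(h\lambda)$. Hence $[W,L]$ and $[W,\partial_q]$ have norm $O(h)$ from $H^1$ to $L^2$, on functions supported in $|q|\le R$.

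Apply (5.4) with $u=W\mathcal Rf$ and $w=\mathcal Rg$, and use (5.1). For $f,g$ supported in $|y|\le R$ we obtain
$$|\mathcal B(y_3f,g)-\mathcal B(f,y_3g)|\le Ch\|f\|\|g\|.$$
Since $y_3\ge c_0$ on the support of $f$, it follows that for $s\ge0$,
$$\Big|\frac d{ds}\mathcal B(e^{-sy_3}f,e^{sy_3}\check f)\Big|\le Che^{-2c_0s}\|f\|^2 .$$
The differentiated quantity tends to $0$ as $s\to\infty$. Integrating, as in the classical solution of Sylvester's equation, gives $|\mathcal B(f,\check f)|\le Ch\|f\|^2$. Now (5.3) gives the lower estimate for small $h$. ∎

## 6. Attenuated single scattering

From now on $a=0$, $n\in\mathcal N_M$, and $F(n)=ne^{-\sigma_*N_n(0,\cdot)}$. A prime denotes the derivative at $n$ in the direction of a bounded function $f$ supported in $\overline B$. Put $h_1=R_-/4$. By the Cauchy–Schwarz inequality in polar coordinates, $f\mapsto N_f(0,\cdot)$ is bounded on $L^2(B)$.

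**Lemma 6.1.** *Suppose that $A(x,\cdot)$ is bounded in $W^{4,\infty}(\{|d|<h_1\})$, uniformly for $x\in B$. Then*
$$\|T_h(Af)-T_h(A(\cdot,0)f)\|_{\mathcal Y}\le Ch\|f\|.$$

*Proof.* Regard $e$ as a variable in $\mathbb R^3$. Multiply $A(x,he)-A(x,0)$ by a cutoff in $e$ that is supported in $|e|<2$ and equals $1$ on $S^2$. The product is $O(h)$ in $W^{4,\infty}$. Its Fourier series on $[-\pi,\pi]^3$ gives, for $e\in S^2$,
$$A(x,he)-A(x,0)=\sum_{m\in\mathbb Z^3}A_m(x)\exp(im\cdot e),\qquad|A_m(x)|\le Ch(1+|m|)^{-4}.$$
By interpolation, multiplication by $\exp(im\cdot e)$ has norm at most $C(1+|m|)^{1/2}$ on $H^{1/2}(S^2)$, and hence on $\mathcal Y$. Apply Proposition 5.1 to each $A_mf$ and sum. ∎

**Proposition 6.2.** $\ \|(D_h^1)'f-\kappa T_h(F'f)\|_{\mathcal Y}\le Ch\|f\|$.

*Proof.* Put $A(x,d)=\sigma(t(x,d))\,n(x)A_n(x,d)$, extended by zero for $x\notin B$. Differentiating (4.3) gives
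$$(D_h^1)'f=T_h(A_nf)-T_h\big(\sigma(0)nA_nN_f(0,\cdot)\big)-T_h\big(AN_f(d,\cdot)\big).$$
The weights are bounded in $W^{4,\infty}$ jointly in $(x,d)$. If $N_f(d,\cdot)$ were replaced by $N_f(0,\cdot)$, Lemma 6.1 would give the result, because
$$F'f=e^{-\sigma_*N_n(0,\cdot)}\big(f-\sigma_*nN_f(0,\cdot)\big).$$
So it suffices to prove
$$\|T_h(AN_f(d,\cdot))-T_h(AN_f(0,\cdot))\|_{\mathcal Y}\le Ch\|f\|.\tag{6.1}$$

Let $o$ be one of the two points $0,d$, and let $o'$ be the other. For $g$ supported in $\overline B$, polar coordinates about $o$ give
$$\int g(x)N_f(o,x)\,dx=\int_B\frac{f(z)}{|z-o|^2}\int_{|z-o|}^\infty g(x)\,r^2\,dr\,dz,\qquad x=o+r\,\widehat{z-o}.$$
Since $o\parallel e$, (4.1) reads $p(x,d)=|\widehat{x-o}\times e|/|x-o'|$. Hence, along the ray,
$$p(x,d)=\beta\,p(z,d),\qquad\beta=\frac{|z-o'|}{|x-o'|}.$$

Since $r\ge3h_1$ and $|d|<h_1$, the distance $|x-o'|$ has positive $r$-derivative. So $r$ is a smooth function of $(z,d,\beta)$. Points $x\in B$ correspond to $\beta\in[\beta_0,1]$, for a fixed $\beta_0>0$. Changing variables from $r$ to $\beta$ gives
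$$T_h(AN_f(o,\cdot))(e,\rho)=\int_{\beta_0}^1T_h(A_{o,\beta}f)(e,\beta\rho)\,d\beta,$$
where
$$A_{o,\beta}(z,d)=A(x,d)\,\frac{|z|^3|z-d|}{|x|^3|x-d|}\,\frac{r^2|\partial_\beta r|}{|z-o|^2}.$$
These weights satisfy the hypothesis of Lemma 6.1 uniformly in $\beta$. At $d=0$ they are the same for both choices of $o$. The dilation $G\mapsto G(e,\beta\rho)$ has norm $\beta^{-3/2}$ on $\mathcal Y$. Thus Lemma 6.1 gives (6.1). ∎

## 7. Multiple scattering

We show that the derivative of the sum of all multiple scattering terms maps $L^2$ into $H^1$, with explicit dependence on $h$. One oscillatory integral does most of the work.

**Lemma 7.1.** *Fix $0<c_1<c_2$. Let $c_1\le|x|\le c_2$ and $\omega\in S^2$. Let $A\in C^2([0,\infty)\times S^2)$ be supported in $\{(r,u):c_1\le|x-ru|\le c_2\}$. Put*
$$\Phi(r,u)=u\cdot\omega+u\cdot\widehat{x-ru},\qquad\delta=|\hat x\times\omega|.$$
*Then, for real $\tau$,*
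$$\Big|\int_{S^2}\int_0^\infty e^{i\tau\Phi}A\,dr\,du\Big|\le C\|A\|_{C^2}(1+|\tau|\delta)^{-2}.$$

*Proof.* The integral is trivially $O(\|A\|_{C^2})$. So we may assume $\|A\|_{C^2}=1$ and $\tau,\delta>0$, and prove the bound $C(\tau\delta)^{-2}$.

Put $b(u)=|\hat x\times u|$. The second term of $\Phi$ depends on $u$ only through $x\cdot u$, so its gradient in $u$ is $O(b)$ on the support. The gradient of the first term has length $|u\times\omega|\ge\delta-b$, by (2.3). Hence there is a small fixed $\epsilon>0$ such that $|\nabla_u\Phi|\ge\delta/2$ where $b\le2\epsilon\delta$.

Choose a cutoff $\zeta(u)$ that equals $1$ for $b\le\epsilon\delta$, vanishes for $b\ge2\epsilon\delta$, and has $i$-th derivatives $O(\delta^{-i})$.

*The part $\zeta A$.* The field $V=\nabla_u\Phi/|\nabla_u\Phi|^2$ has $i$-th derivatives $O(\delta^{-1-i})$ on the support of $\zeta A$. Two integrations by parts in $u$ produce the amplitude
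$$-\tau^{-2}\operatorname{div}\big(V\operatorname{div}(V\zeta A)\big)=O(\tau^{-2}\delta^{-4}).$$
The support has measure $O(\delta^2)$, so this part is $O((\tau\delta)^{-2})$.

*The part $(1-\zeta)A$.* By (2.2), $\partial_r\Phi=-b^2|x|^2/|x-ru|^3$. Two integrations by parts in $r$ give
$$\int_0^\infty e^{i\tau\Phi}A\,dr=\frac{|x|A(0,u)}{i\tau b^2}\,e^{i\tau u\cdot v}+O(\tau^{-2}b^{-4}),\qquad v=\omega+\hat x .$$
The error integrates to $O((\tau\delta)^{-2})$ over $\{b\ge\epsilon\delta\}$. It remains to show that
$$\Big|\int e^{i\tau u\cdot v}A_1(u)\,du\Big|\le\frac C{\tau\delta^2},\qquad A_1=\frac{(1-\zeta)A(0,\cdot)}{b^2}.\tag{7.1}$$

We have $|A_1|\le C(b+\delta)^{-2}$ and $|\nabla A_1|\le C(b+\delta)^{-3}$. Use polar coordinates with axis $\hat v$ and integrate by parts once in the polar angle. The left side of (7.1) is then at most
$$\frac C{\tau|v|}\Big(|A_1(\hat v)|+|A_1(-\hat v)|+\int\frac{|\nabla A_1|}{|u\times\hat v|}\,du\Big).$$
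Put $s=b(\pm\hat v)=\delta/|v|$. The terms in the bracket are bounded as follows.

- The two point values are $O((s+\delta)^{-2})$.
- The region $|u\times\hat v|\ge s/2$ contributes $O(1/(s\delta))$, because $\int(b+\delta)^{-3}du\le C/\delta$.
- On the region $|u\times\hat v|<s/2$ we have $b\ge s/2$ by (2.3), so it contributes $O(s(s+\delta)^{-3})$.

Each is $O(1/(s\delta))$. Since $|v|s=\delta$, (7.1) follows. ∎

Fix a smooth function $\eta$ with $\eta=1$ for $t\le2$ and $\eta=0$ for $t\ge3$. Define the signed measure
$$g_d=\eta\sum_{j\ge2}(S_d^j)'f.$$
Termwise differentiation is justified by the factorial bound (2.1), as in Lemma 2.1.

**Lemma 7.2.** *For $|d|<h_1$ we have $\int e^{-i\tau t}dg_d(t)=\int_BK(z,d,\tau)f(z)\,dz$, where*
$$|K|+\frac{|\nabla_dK|}{1+|\tau|}\le C\big(1+|\tau|\,|z\times d|\big)^{-7/4}.\tag{7.2}$$

*Proof.* **Marked paths.** Differentiating (1.1) produces $2j+1$ terms. In each, either one factor $n(x_i)$ is replaced by $f(x_i)$, or a factor $-\sigma(t_i)N_f(x_i,x_{i+1})$ is inserted. So each term is an integral over paths with one marked point $z$, at a vertex or on a leg, where $f$ is evaluated.

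Fix $z$ and parametrize the path by moving away from $z$ in both directions.

- Describe each interior leg $[x_i,x_{i+1}]$, $1\le i<j$, by its direction $\omega_i$ and its length $r_i\ge0$.
- If an interior leg is marked, use the lengths of its two parts in place of $r_i$.
- If the first leg is marked, write $x_1=z+r\hat z$. If the last leg is marked, write $x_j=z+r\,\widehat{z-d}$. In both cases $r\ge0$.

The Jacobians cancel the inverse squares of all interior legs. The inverse square of a marked end leg becomes $|z|^{-2}$ or $|z-d|^{-2}$. Each term therefore contributes to $K$ an integral
$$I=\int e^{-i\tau t_j}A\,d\mathbf r\,d\omega_1\cdots d\omega_{j-1},$$
where $\mathbf r$ lists the lengths, each ranging over $[0,\infty)$. The domain does not depend on $d$.

On the support of $A$, all vertices lie in $\overline B$ and $t_j\le3$. The amplitude $A$ is a product of $O(j)$ bounded factors. Each is $C^3$ in $(\mathbf r,\omega_1,\dots,\omega_{j-1},d)$ near the support, with derivatives bounded by a polynomial in $j$. For the attenuation along an interior leg, this follows from $N_n(x_i,x_{i+1})=\int_0^{r_i}n(x_i+s\omega_i)\,ds$. Thus $\|A\|_{C^3}\le C^j$.

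Applying $\nabla_d$ replaces $A$ by $\nabla_dA-i\tau A\nabla_dt_j$. This amplitude has the same support properties and has $C^2$ norm at most $C^j(1+|\tau|)$. So it suffices to prove, for any amplitude with these support properties and $C^2$ norm at most $C^j$, that
$$|I|\le\frac{C^j}{j!}\min\Big(1,\big(|\tau|\,|z\times d|\big)^{-7/4}\Big).\tag{7.3}$$
The bound $C^j/j!$ follows from (2.1); shifts of the factorial are absorbed in $C^j$. For the other bound there are three cases, which together cover all marked paths.

**Case 1: $z$ is $x_2$ or comes after $x_2$.** Then $x_1=x_2-r_1\omega_1$, and no other vertex depends on $(r_1,\omega_1)$. Up to terms independent of these variables,
$$-t_j=\omega_1\cdot\omega_2+\omega_1\cdot\widehat{x_2-r_1\omega_1}.$$
By Lemma 7.1, the integral over $(r_1,\omega_1)$ is at most $C^j(|\tau|\,|x_2\times\omega_2|)^{-7/4}$.

If $j=2$, then $|x_2\times\omega_2|=|z\times d|/|z-d|$, and (7.3) follows.

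If $j\ge3$, then $\omega_2$ is an integration variable. We have $x_2\times\omega_2=x'\times\omega_2$, where $x'=z$ if the mark lies on the closed leg $[x_2,x_3]$, and $x'=x_3$ otherwise. The point $x'\in\overline B$ does not depend on $\omega_2$. So the integral of $|x'\times\omega_2|^{-7/4}$ over $\omega_2$ is bounded. Apply (2.1) to the remaining directions $\omega_3,\dots,\omega_{j-1}$. This gives $|I|\le C^j|\tau|^{-7/4}/j!$, which implies (7.3) because $|z\times d|$ is bounded.

**Case 2: $z$ is $x_{j-1}$ or comes before $x_{j-1}$.** This is Case 1 for the reversed path, with $0$ and $d$ exchanged. Explicitly, apply Lemma 7.1 with $x=x_{j-1}-d$, $u=-\omega_{j-1}$ and $\omega=-\omega_{j-2}$. If $j=2$, then $|x\times\omega|=|z\times d|/|z|$. If $j\ge3$, integrate over $\omega_{j-2}$ and then over the remaining directions, as before.

**Case 3: $j=2$ and the middle leg is marked.** Write $x_1=z-r'u$ and $x_2=z+r''u$. Then
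$$t_2=2-u\cdot\widehat{z-r'u}-u\cdot\widehat{d-z-r''u}.$$
For fixed $u$, this is a function of $r'$ plus a function of $r''$. By (2.2), their derivatives are $b_1^2$ and $b_2^2$ times smooth factors bounded away from zero, where $b_1=|z\times u|$ and $b_2=|(z-d)\times u|$.

Integrate by parts at most once in each of $r'$ and $r''$. The integral over these two variables is at most
$$C\min\big(1,(|\tau|b_1^2)^{-1}\big)\min\big(1,(|\tau|b_2^2)^{-1}\big)\le C(|\tau|b_1b_2)^{-7/4}.$$
By (2.3), $\max(b_1,b_2)\ge c|z\times d|$. So this is at most
$$C\big(|\tau|\,|z\times d|\big)^{-7/4}\big(b_1^{-7/4}+b_2^{-7/4}\big).$$
Integration over $u$ gives (7.3).

Summing (7.3) over the $2j+1$ terms and over $j$ proves (7.2). ∎

**Proposition 7.3.** $\ \|(D_h^{\ge2})'f\|_{\mathcal Y}\le Ch^{1/2}\|f\|$.

*Proof.* Let $\tilde g(e,\tau)=\int e^{-i\tau t}dg_{he}(t)$. At $d=he$, the right side of (7.2) is at most
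$$C(1+h|\tau|)^{-7/4}|z\times e|^{-7/4}.$$
The kernel $|z\times e|^{-7/4}$ has uniformly bounded integrals in $z\in B$ and in $e\in S^2$. A derivative in $e$ is $h$ times a derivative in $d$. So Schur's test gives
$$\|\tilde g(\cdot,\tau)\|\le C(1+h|\tau|)^{-7/4}\|f\|,\qquad\|\nabla_e\tilde g(\cdot,\tau)\|\le C(1+h|\tau|)^{-3/4}\|f\|.$$
By Plancherel's theorem, $g_{he}$ has a density $g(e,t)$, and in $L^2(S^2\times\mathbb R)$,
$$\|g\|+\|\nabla_eg\|+h\|\partial_tg\|\le Ch^{-1/2}\|f\|.\tag{7.4}$$

For $\xi\in\mathbb R^2$ put
$$G(e,\xi)=\frac{h^2\chi(|\xi|)}{2\pi\sqrt{1-h^2|\xi|^2}}\;g\Big(e,1+\sqrt{1-h^2|\xi|^2}\Big).$$
Changing variables from $t$ to $p=|\xi|$ in (1.3) gives
$$(D_h^{\ge2})'f(e,\rho)=\int_{\mathbb R^2}e^{-i\rho\xi_1}G(e,\xi)\,d\xi .$$
The function $G$ is radial in $\xi$, and $2\rho\Lambda\le\rho^2+\Lambda^2$. So Plancherel's theorem in $\mathbb R^2$ bounds the $\mathcal Y$ norm by $C\|G\|_{H^1(S^2\times\mathbb R^2)}$.

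On the support of $\chi$, the measure $d\xi$ pushes forward to a measure comparable to $h^{-2}dt$, and $|\nabla_\xi t|\le Ch^2$. Hence, by (7.4),
$$\|G\|_{H^1}\le Ch\big(\|g\|+\|\nabla_eg\|+h^2\|\partial_tg\|\big)\le Ch^{1/2}\|f\|.\qquad∎$$

## 8. Proof of Theorem 2

The set $\mathcal N_M$ is convex. Integrating Propositions 6.2 and 7.3 along the segment from $n_2$ to $n_1$ gives
$$\big\|D_hn_1-D_hn_2-\kappa T_h\big(F(n_1)-F(n_2)\big)\big\|_{\mathcal Y}\le Ch^{1/2}\|n_1-n_2\|.\tag{8.1}$$
Taking $n_2=0$ shows that $D_hn\in\mathcal Y$ for all $n\in\mathcal N_M$.

So the strong nonlinearity is confined to the explicit map $F$. This map is Lipschitz on $\mathcal N_M$ in the $L^2$ norm, because $f\mapsto N_f(0,\cdot)$ is bounded on $L^2(B)$.

It also has a Lipschitz left inverse. For real $g\in L^2(B)$, let $\bar g$ be the truncation of $g$ to $[0,M]$, and set
$$\mathcal I(g)=\frac{\bar g}{\max\big(1-\sigma_*N_{\bar g}(0,\cdot),\ e^{-\sigma_*M\operatorname{diam}B}\big)} .$$
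The numerator is bounded and the denominator is bounded below. Hence $\mathcal I$ is Lipschitz on $L^2(B)$. By (1.2), $\mathcal I(F(n))=n$ for $n\in\mathcal N_M$. Therefore
$$\|F(n_1)-F(n_2)\|\asymp\|n_1-n_2\|.$$
Combine this with Proposition 5.1 and (8.1). For small $h_0$ the error term is absorbed, and the two-sided estimate follows.

For the reconstruction, let $T_h^\dagger=(T_h^*T_h)^{-1}T_h^*$. By Proposition 5.1, this is a left inverse of $T_h$, bounded uniformly in $h$. Let $\Pi$ be the nearest-point projection onto the closed convex set $\mathcal N_M\subset L^2(B)$. It is $1$-Lipschitz. Define
$$n^{(i+1)}=\Pi\,\mathcal I\Big(F(n^{(i)})+\kappa^{-1}T_h^\dagger\big(G-D_hn^{(i)}\big)\Big).\tag{8.2}$$
The argument of $\mathcal I$ differs from $F(n)$ by
$$\kappa^{-1}T_h^\dagger\Big[(G-D_hn)+D_hn-D_hn^{(i)}-\kappa T_h\big(F(n)-F(n^{(i)})\big)\Big].$$
Since $n=\Pi\,\mathcal I(F(n))$, (8.1) gives
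$$\|n^{(i+1)}-n\|\le Ch^{1/2}\|n^{(i)}-n\|+C\|G-D_hn\|_{\mathcal Y}.$$
Decrease $h_0$ so that $Ch_0^{1/2}\le\frac12$, and iterate. ∎
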